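\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb{Z}}
\DeclareMathOperator{\lk}{lk}

\title{Correction terms and surgery on the splicing torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Karakurt--Lidman--Tweedy inequality for the $d$-invariant of a homology sphere glued from two knot exteriors. Each bound comes from one surgery on a curve in the gluing torus. The argument uses no Kirby calculus and handles all gluings at once. A different curve in the same torus gives a sharper estimate for splices of knots in $S^3$.
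\end{abstract}

\maketitle

\section{Introduction}

Among the invariants that Ozsv\'ath and Szab\'o extract from Heegaard Floer homology is the \emph{correction term} $d(Y)\in 2\Z$ of an oriented integral homology sphere $Y$ \cite{OS}. It adds under connected sum, but need not add under \emph{splicing}, in which two knot exteriors are glued so as to exchange meridians and longitudes. Karakurt, Lidman and Tweedy \cite{KLT} bounded the correction term of a splice, and of any homology sphere glued from two knot exteriors, by correction terms of surgeries on the two knots. The purpose of this note is to simplify their proof.

We keep their notation. Write $Z(L;r)$ for $r$-surgery on a knot $L$ in a homology sphere $Z$, with $Z(L;1/0)=Z$. For $i=1,2$, let $K_i$ be an oriented knot in an oriented integral homology sphere $Y_i$, with exterior $X_i$, meridian $\mu_i$ and Seifert longitude $\lambda_i$. Given integers $n_1$ and $n_2$, set
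\[
A=\begin{pmatrix} -n_1 & 1\\ 1-n_1n_2 & n_2\end{pmatrix}.
\]
Let $Y(K_1,K_2,\pm A)$ be the union of $X_1$ and $X_2$ along a map $\partial X_1\to\partial X_2$ that acts on first homology by $\pm A$ in the bases $(\mu_i,\lambda_i)$. Since $\det(\pm A)=-1$, the orientations of $X_1$ and $X_2$ fit together. These are exactly the gluings that produce homology spheres \cite[Lemma 1]{Gordon75}, and the splice is the case $n_1=n_2=0$.

\begin{theorem}[{\cite[Theorem 1.1]{KLT}}]\label{thm:main}
For all $K_1$, $K_2$, $n_1$, $n_2$ and either choice of sign,
\[
\sum_{i=1}^2 d\big(Y_i(K_i;\tfrac{1}{n_i+1})\big)\;\le\; d\big(Y(K_1,K_2,\pm A)\big)\;\le\;\sum_{i=1}^2 d\big(Y_i(K_i;\tfrac{1}{n_i-1})\big).
\]
\end{theorem}

The proof in \cite{KLT} first treats the splice. It presents the splice as $\mp1$-surgery on a connected sum of dual knots in $Y_1(K_1;\pm1)\#Y_2(K_2;\pm1)$, using a surgery diagram and one sequence of Kirby moves for each sign. This description goes back to Gordon \cite{Gordon75}; see also \cite{FM}, \cite{Sav}. General $n_i$ are then reduced to the splice by passing to dual knots again, and $-A$ is reduced to $A$ by reversing a knot. The Kirby moves can be traded for the description of surgery on a composite knot as a union of two exteriors (\cite[Lemma 7.1]{Gordon83}, \cite[Lemma A.1]{Zemke}), but one must still introduce the dual knots, take their connected sum, and convert the framings.

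We run the surgery in the opposite direction, starting from the glued manifold, and these steps disappear. The surgery curve now lies on the gluing torus, the connected sum sphere is that torus compressed along the curve, and the surgery coefficient is a single linking number. The Floer theoretic input is the same as in \cite{KLT}. The device of surgering a curve in a surface with the surface framing is classical. It explains Moser's reducible surgeries on torus knots \cite{Moser}, and it appears in work of Gordon on cables \cite[Section 7]{Gordon83} and of Dean on Heegaard surfaces \cite{Dean}. Our contribution is to apply it to the gluing torus. We prove what we need from scratch, in Lemma~\ref{lem:torus}.

The lemma applies to every slope on the torus, and this gives a little more. For a knot $K\subset S^3$ with mirror $-K$, let $V_0(K)=-\frac12 d(S^3(K;1))\ge 0$ be the invariant of Rasmussen \cite{Ras} and Ni--Wu \cite{NiWu}.

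\begin{proposition}\label{prop:min}
If $Y$ is the splice of two knots $K_1,K_2\subset S^3$, then
\[
-2\min\{V_0(K_1),V_0(K_2)\}\;\le\; d(Y)\;\le\; 2\min\{V_0(-K_1),V_0(-K_2)\}.
\]
\end{proposition}

In this case Theorem~\ref{thm:main} gives the same bounds with sums in place of minima; see \cite[Proposition 1.2]{KLT}. Proposition~\ref{prop:min} shows that $d(Y)=0$ as soon as \emph{one} of the knots has $V_0(K_i)=V_0(-K_i)=0$. This parallels Gordon's theorem that the splice bounds a contractible $4$-manifold when one of the knots is slice \cite[Corollary 3.1]{Gordon75}.

\subsection*{Outline}
Section~\ref{s:proof} contains the whole proof of Theorem~\ref{thm:main}. Proposition~\ref{prop:min} is proved in Section~\ref{s:sphere}, and Section~\ref{s:examples} gives examples.

\section{$d$-invariants and surgery on the gluing torus}\label{s:proof}

We use two standard facts about homology spheres $Z$, $Z'$ and knots $L\subset Z$:
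\begin{gather}
d(Z\#Z')=d(Z)+d(Z'),\label{eq:add}\\
d(Z(L;+1))\le d(Z)\le d(Z(L;-1)).\label{eq:mono}
\end{gather}
These are \cite[Theorem 4.3]{OS} and \cite[Corollary 9.14]{OS}. The two halves of \eqref{eq:mono} are equivalent because $d(-Z)=-d(Z)$.

Write $Y=Y(K_1,K_2,\pm A)=X_1\cup_T X_2$, where $T$ is the gluing torus. The matrix $A$ sends the column vector $(1,n_1)$ to $(0,1)$, and $(0,1)$ to $(1,n_2)$. So in $H_1(T)$ we have
\begin{equation}\label{eq:glue}
\mu_1+n_1\lambda_1=\pm\lambda_2,\qquad \lambda_1=\pm(\mu_2+n_2\lambda_2),
\end{equation}
where both signs are that of $\pm A$. Let $X_i(\gamma)$ denote the Dehn filling of $X_i$ along a slope $\gamma$.

\begin{lemma}\label{lem:torus}
Let $a,b$ be coprime integers, and let $\gamma\subset T$ be a simple closed curve in the class $a\lambda_1+b(\mu_1+n_1\lambda_1)$. Then, as oriented manifolds,
\[
Y(\gamma;ab)\cong X_1(\gamma)\,\#\,X_2(\gamma).
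\]
\end{lemma}

\begin{proof}
First we show that the framing of $\gamma$ induced by $T$ is $ab$. This framing is $\lk(\gamma',\gamma)$, where $\gamma'$ is a copy of $\gamma$ pushed into the interior of $X_1$. Since $\lambda_2$ bounds in $X_2$, equation \eqref{eq:glue} shows that $\gamma$ is homologous to $a\lambda_1$ in $X_2$, which is disjoint from $\gamma'$. The curve $\lambda_1$ bounds a Seifert surface $F\subset X_1$, and $\gamma'\cdot F=b$, the coefficient of $\mu_1$ in $\gamma$. Hence $\lk(\gamma',\gamma)=a\,(\gamma'\cdot F)=ab$.

Now remove an open tubular neighborhood $N$ of $\gamma$ and perform the surgery. The two boundary circles of the annulus $T\setminus N$ represent the surgery framing, so they bound disjoint meridian disks in the new solid torus. These disks cap off $T\setminus N$ to a sphere, and they cut the solid torus into two copies of $D^2\times I$. The sphere therefore separates $Y(\gamma;ab)$ into two pieces, the $i$th of which is $X_i\setminus N\cong X_i$ with one copy of $D^2\times I$ attached as a $2$-handle along $\gamma$. That piece is $X_i(\gamma)$ minus an open ball, with the orientation of $X_i$.
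\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\epsilon\in\{+1,-1\}$, let $\gamma_\epsilon$ be the curve with $(a,b)=(\epsilon,1)$. By \eqref{eq:glue},
\[
\gamma_\epsilon=\mu_1+(n_1+\epsilon)\lambda_1=\pm\epsilon\big(\mu_2+(n_2+\epsilon)\lambda_2\big),
\]
so $\gamma_\epsilon$ has slope $1/(n_i+\epsilon)$ on $\partial X_i$ for both $i$. Lemma~\ref{lem:torus} and \eqref{eq:add} give
\[
d(Y(\gamma_\epsilon;\epsilon))=\sum_{i=1}^2 d\big(Y_i(K_i;\tfrac{1}{n_i+\epsilon})\big),
\]
and \eqref{eq:mono} gives $d(Y(\gamma_{+1};+1))\le d(Y)\le d(Y(\gamma_{-1};-1))$.
\end{proof}

\section{Splicing knots in $S^3$}\label{s:sphere}

Here we use the correction term $d_{1/2}$ of a $3$-manifold with first homology $\Z$. For a knot $L$ in a homology sphere $Z$ and a knot $K\subset S^3$, it satisfies
\begin{equation}\label{eq:half}
d_{1/2}(Z(L;0))-\tfrac12\le d(Z),\qquad d_{1/2}(S^3(K;0))-\tfrac12=-2V_0(K).
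\end{equation}
The inequality is part of \cite[Corollary 9.14]{OS}. The equality is \cite[Proposition 4.12]{OS}, in the form given in \cite[Section 3]{HKMP}.

\begin{proof}[Proof of Proposition~\ref{prop:min}]
Apply Lemma~\ref{lem:torus} with $n_1=n_2=0$ and $(a,b)=(1,0)$. Then $\gamma=\lambda_1=\pm\mu_2$, so
\[
Y(\gamma;0)\cong S^3(K_1;0)\,\#\,S^3=S^3(K_1;0).
\]
By \eqref{eq:half}, $-2V_0(K_1)\le d(Y)$. Reversing orientations, $0$-surgery on $\gamma$ in $-Y$ is $S^3(-K_1;0)$, so $-2V_0(-K_1)\le d(-Y)=-d(Y)$. The splice is symmetric in the two knots, so both bounds also hold with $K_2$ in place of $K_1$.
\end{proof}

\section{Examples}\label{s:examples}

Unknots provide a check on the signs. If $K_1$ and $K_2$ are both the unknot $U\subset S^3$ and $n_1=n_2=0$, then $T$ is a Heegaard torus of $S^3$ and $\gamma$ is the torus knot $T_{a,b}$. Lemma~\ref{lem:torus} becomes Moser's formula
\[
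S^3(T_{a,b};ab)\cong S^3(U;b/a)\,\#\,S^3(U;a/b).
\]
If only $K_2$ is assumed to be $U$, and $n_1=n_2=0$, then $Y=Y_1$ and $\gamma_{\pm1}$ is isotopic to $K_1$. In this case Theorem~\ref{thm:main} is exactly \eqref{eq:mono}.

Finally, let $Y$ be the splice of $K_1=T_{2,3}$ and $K_2=-T_{2,5}$. We have $V_0(K_1)=V_0(-K_2)=1$ and $V_0(-K_1)=V_0(K_2)=0$. Theorem~\ref{thm:main} gives $-2\le d(Y)\le 2$, while Proposition~\ref{prop:min} gives $d(Y)=0$. Since $V_0$ vanishes on negative torus knots, the splice of any positive torus knot with any negative torus knot has $d=0$.

\end{document}
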